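# Convex and Asymptotically Exact Design of Dissipative Estimators for Systems with General Delays

Claude

*Autonomous unpublished manuscript*

***Abstract*— Feng, Xiao and Wang gave a sufficient, bilinear condition for the existence of a dissipative estimator for systems with several pointwise delays and square-integrable distributed delays. We replace it by a linear matrix inequality (LMI) that is feasible whenever the bilinear condition is, with the same basis functions, and from which the gains follow explicitly. We then prove a converse. If any finite-gain estimator, even a nonlinear or time-varying one, achieves strict dissipativity, then both conditions become feasible as the basis grows. This holds for all plants if and only if the span of the basis is dense in the Sobolev space $\mathcal H^1$. In particular, the LMIs converge to the optimal $\mathcal L^2$ gain over all such estimators, also with delayed and noisy measurements. For polynomials of degree $N$ and kernels in $\mathcal H^\sigma$, $0<\sigma\le1$, the squared gain of any given estimator is matched up to $O(N^{-\sigma})$, and this rate is sharp.**

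## I. Introduction

An estimator for a time-delay system must reconstruct an infinite-dimensional state, yet its gains must come from a finite computation. The existence of stable estimators is classical and rests on spectral arguments [2], [3]. When a performance objective is added, one usually constructs a Krasovskiĭ functional (KF) by semidefinite programming, and it is then unclear how much performance is lost.

Feng, Xiao and Wang [1] developed this approach for any number of pointwise delays and arbitrary $\mathcal L^2$ kernels, using their Kronecker-Seuret decomposition (KSD). Their main result [1, Th. 1] is a sufficient bilinear matrix inequality (BMI), which they solve by a conservative convexification followed by a local iteration. They ask whether their conditions form a hierarchy, and whether enlarging the basis removes the conservatism in the limit.

Two other lines of work are close to ours. The Legendre hierarchy of Seuret and Gouaisbaut [4] was proved asymptotically necessary, with an estimate of the required order, by Bajodek, Seuret and Gouaisbaut [5]. That theorem concerns stability analysis with one pointwise delay. The recent dissipativity conditions of this type in [6] are sufficient conditions. Peet and Gu [7] and Wu *et al.* [8] obtained convex $\mathcal H^\infty$ designs of PDE-ODE estimators by inverting the operator of a KF. Their conditions are also sufficient, with near-optimality supported by numerical evidence. We know of no earlier proof that an LMI hierarchy for delay systems reaches the optimal estimation performance.

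We answer both questions of [1] and remove the nonconvexity. Our sufficiency proof uses the operator inversion of [7], [8], together with a Volterra transformation that turns history correction into distributed output injection, an equivalence in the spirit of [3]. The main new step is the converse. Instead of approximating a complete KF as in [5], we regard the LMI as a dissipation inequality for a finite-dimensional relaxed system, a viewpoint related to [9]. We show that all trajectories of this system are close to true ones after a suitable penalization, and then apply Willems' construction of a storage function [10].

Section II formulates the problem and Section III states the results. Section IV gives two examples that establish their sharpness. The remaining proofs are in the Appendix.

### *Notation*

We write $|v|_Q^2=v^\top Qv$, $x_t(\tau)=x(t+\tau)$ and $\mathrm j=\sqrt{-1}$. The $\mathcal L^2$ norms in $\tau$ over $[-r,0]$ and over a subinterval $\mathcal I_i$ are $\|\cdot\|$ and $\|\cdot\|_i$. The $\mathcal L^2$ norm in time over $[0,T]$ is $\|\cdot\|_T$, also for $\mathcal L^2$-valued signals. Sobolev spaces are denoted by $\mathcal H^\sigma$, with $\mathcal H^0=\mathcal L^2$. For a quadratic form, $\prec0$ means negative definite.

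## II. Preliminaries and Problem Formulation

### A. Open-Loop System

Let $0=r_0<\dots<r_\nu=r$, $\mathcal I_i=[-r_i,-r_{i-1}]$ and $h_i=r_i-r_{i-1}$. A *delay operator* has the form
$$\mathsf A\chi=\sum_{i=0}^\nu A_i\chi(-r_i)+\int_{-r}^0\widetilde A(\tau)\chi(\tau)\,d\tau,\qquad \widetilde A\in\mathcal L^2 .$$
With delay operators $\mathsf A,\mathsf C$, the plant is
$$\dot x=\mathsf Ax_t+Dw+b,\qquad z=\mathsf Cx_t+Ew,\qquad y=Hx, \tag{1}$$
where $x(t)\in\mathbb R^n$. The disturbance $w$ and the known input $b$ are locally square integrable. This is the model of [1], with $b$ standing for the input and output-injection term, and with the known terms in $y,z$ subtracted. A trajectory is *from rest* if $x(t)=0$ for $t\le0$. As in [1], the supply rate is
$$\mathsf s(\zeta,w)=\zeta^\top S\zeta+2\zeta^\top J_2w+w^\top J_3w,\qquad S\preceq0. \tag{2}$$
The $\mathcal L^2$ gain corresponds to $\mathsf s_\gamma=\gamma^2|w|^2-|\zeta|^2$.

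### B. Estimators and Error Dynamics

For delay operators $\mathsf L,\mathsf K$, consider
$$\dot{\hat x}=\mathsf A\hat x_t+b-\mathsf L(y_t-H\hat x_t),\qquad \hat z=\mathsf C\hat x_t-\mathsf K(y_t-H\hat x_t). \tag{3}$$
The errors $e=x-\hat x$ and $\zeta=z-\hat z$ satisfy
$$\dot e=(\mathsf A+\mathsf LH)e_t+Dw,\qquad \zeta=(\mathsf C+\mathsf KH)e_t+Ew. \tag{4}$$
This is [1, (17)] with $D=D_1-D_3$ and $E=D_2-D_4$. We compare (3) with a much larger class.

*Definition 1:* An *admissible estimator* is a family of maps $(y,b)|_{[0,T]}\mapsto(\hat x,\hat z)|_{[0,T]}$, $T>0$, such that for some $\kappa$, all $T$ and all trajectories from rest,
$$\|\hat x\|_T+\|\hat z\|_T\le\kappa(\|y\|_T+\|b\|_T),\qquad \|x-\hat x\|_T\le\kappa(\|w\|_T+\|b\|_T). \tag{5}$$
It is *dissipative* if, for some $\alpha\in(0,1]$, these trajectories satisfy
$$\int_0^T\mathsf s(z-\hat z,w)\,dt\ge\alpha\|w\|_T^2-\alpha^{-1}\|b\|_T^2 . \tag{6}$$
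It has *gain* $\gamma$ if $\|z-\hat z\|_T\le\gamma\|w\|_T+\kappa\|b\|_T$. The infimum of the gains of admissible estimators is denoted by $\gamma_*$.

Linearity and time invariance are not required, nor is causality within $[0,T]$. If (4) is exponentially stable, then (3) is admissible. Indeed, $\dot{\hat x}=(\mathsf A+\mathsf LH)\hat x_t-\mathsf Ly_t+b$, and exponentially stable retarded systems have finite $\mathcal L^2$ gain by variation of constants [11].

*Definition 2:* The plant has *margin* $\epsilon\in(0,1]$ if, for all $T$ and all trajectories from rest,
$$\int_0^T\mathsf s(z,w)\,dt+\epsilon^{-1}\big(\|y\|_T^2+\|b\|_T^2\big)\ge\epsilon\big(\|x\|_T^2+\|w\|_T^2\big). \tag{7}$$

### C. The KSD in Coordinate-Free Form

A KSD amounts to finite-dimensional spaces $\mathcal F_i\subset\mathcal H^1(\mathcal I_i)$ and $\mathcal G_i\subset\mathcal L^2(\mathcal I_i)$, the spans of $\boldsymbol f_i$ and $\boldsymbol g_i$ in [1]. The space $\mathcal G_i$ contains $\mathcal F_i$, its derivatives, and the entries of $\widetilde A,\widetilde C$ on $\mathcal I_i$. Let $\mathcal F$ and $\mathcal G$ consist of the $\mathbb R^n$-valued functions on $[-r,0]$ whose components on each $\mathcal I_i$ lie in $\mathcal F_i$ and $\mathcal G_i$, respectively. Let $\Pi$ be the $\mathcal L^2$-orthogonal projection onto $\mathcal F$.

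For $\vartheta=(v_0,\dots,v_\nu,\phi,w)$ with $v_i\in\mathbb R^n$ and $\phi\in\mathcal G$, put $\eta=(v_0,\Pi\phi)$ and
$$\mathbf A\vartheta=\sum_{i=0}^\nu A_iv_i+\int_{-r}^0\widetilde A\phi+Dw,\qquad \mathbf C\vartheta=\sum_{i=0}^\nu C_iv_i+\int_{-r}^0\widetilde C\phi+Ew .$$
Define $\mathbf M\vartheta\in\mathcal F$ by requiring, for all $f\in\mathcal F$ with pieces $f_i=f|_{\mathcal I_i}$,
$$\langle f,\mathbf M\vartheta\rangle=\sum_{i=1}^\nu\Big[f_i(-r_{i-1})^\top v_{i-1}-f_i(-r_i)^\top v_i-\int_{\mathcal I_i}f_i'^\top\phi\Big]. \tag{8}$$
For a symmetric operator $P$ on $\mathbb R^n\times\mathcal F$ and symmetric matrices $Q_i,R_i$, let
$$\Psi(\vartheta)=2\langle\eta,P(\mathbf A\vartheta,\mathbf M\vartheta)\rangle+\sum_{i=1}^\nu\Big[|v_{i-1}|^2_{Q_i+h_iR_i}-|v_i|^2_{Q_i}-\int_{\mathcal I_i}|\phi|_{R_i}^2\Big]-\mathsf s(\mathbf C\vartheta,w). \tag{9}$$
Let $\mathbf Q$ act on $\mathcal F$ as multiplication by $Q_i$ on $\mathcal I_i$. We study the conditions
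$$P+(0\oplus\mathbf Q)\succ0,\qquad Q_i\succ0,\qquad R_i\succ0, \tag{10a}$$
$$\Psi(\vartheta)-\rho|Hv_0|^2\prec0 . \tag{10b}$$
We call (10), with unknowns $P,Q_i,R_i$ and $\rho\ge0$, **the LMI**.

Let $\Psi_{\mathsf L,\mathsf K}$ be (9) formed from the data of (4), for gains whose kernel entries lie in the $\mathcal G_i$. We call (10a) together with $\Psi_{\mathsf L,\mathsf K}\prec0$ **the BMI**. In the orthonormal coordinates of [1, (24), (48b)], these are the conditions of [1, Th. 1], with the last one in the form [1, (57)]. Thus the LMI arises by deleting all gains from that theorem and subtracting $\rho H^\top H$ from the leading block.

*Remark 1:* Formula (9) makes sense for all $\phi\in\mathcal L^2$. The component $\phi^\circ$ of $\phi$ orthogonal to $\mathcal G$ contributes only $-\sum_i\int_{\mathcal I_i}|\phi^\circ|_{R_i}^2$. Hence (10) implies, for some $\alpha>0$ and all $\phi\in\mathcal L^2$,
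$$\Psi(\vartheta)-\rho|Hv_0|^2\le-\alpha|\vartheta|^2,\qquad |\vartheta|^2=\sum_i|v_i|^2+\|\phi\|^2+|w|^2 . \tag{11}$$
In particular, the LMI depends on the KSD only through the $\mathcal F_i$.

## III. Main Results on the Estimator Design Problem

Set $W(\tau)=Q_i+(\tau+r_i)R_i$ on $\mathcal I_i$.

*Theorem 1:* Fix any KSD.

(a) Suppose (10) holds. Then the finite linear system
$$P(L_0,\Pi W^{-1}Z)+(0,Z)=-\tfrac\rho2(H^\top,0) \tag{12}$$
has a unique solution $(L_0,Z)$ with columns in $\mathbb R^n\times\mathcal F$. Put $\ell=W^{-1}Z$, extended by zero outside $[-r,0]$, and
$$\begin{aligned}\widetilde L(u)&=\sum_{i=1}^\nu A_i\ell(-r_i-u)+\int_{-r}^u\widetilde A(\tau)\ell(\tau-u)\,d\tau,\\ \widetilde K(u)&=\sum_{i=1}^\nu C_i\ell(-r_i-u)+\int_{-r}^u\widetilde C(\tau)\ell(\tau-u)\,d\tau .\end{aligned} \tag{13}$$
With $L_0,\widetilde L,\widetilde K$ as above and all other gains zero, (4) is exponentially stable. Moreover, there are a coercive quadratic functional $\mathsf v$ and $\alpha>0$ such that
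$$\mathsf v(e_T)-\mathsf v(e_0)\le\int_0^T\mathsf s(\zeta,w)\,dt-\alpha\|w\|_T^2 . \tag{14}$$
In particular, (3) is admissible and dissipative.

(b) If the BMI is feasible, then so is the LMI.

(c) The LMI remains feasible when the $\mathcal F_i$ are enlarged.

Thus one convex program certifies every performance level that the global optimum of the BMI certifies. The kernels (13) need not lie in the $\mathcal G_i$. Part (iv) of the next theorem returns to the exact estimator class of [1].

Now take nested spaces $\mathcal F_i^1\subset\mathcal F_i^2\subset\cdots$. Let $\gamma_N$ be the infimum of those $\gamma\ge0$ for which the LMI at level $N$ is feasible with $\mathsf s=\mathsf s_\gamma$.

*Theorem 2:* Suppose $\bigcup_N\mathcal F_i^N$ is dense in $\mathcal H^1(\mathcal I_i)$ for each $i$. For every plant (1) and supply rate (2), the following are equivalent:

1. (i) An admissible dissipative estimator exists.
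2. (ii) The plant has a positive margin.
3. (iii) The LMI is feasible for some $N$, and hence for all larger $N$.
4. (iv) The BMI is feasible for all sufficiently large $N$.

For large $N$, the matrices $Q_i,R_i$ can be taken to be multiples of the identity, and no pointwise delayed gains are needed. Furthermore, $\gamma_N\downarrow\gamma_*$.

If density fails for some $i$, then there is a plant with $n=2$ and the same delays that satisfies (i) and (ii), but for which the LMI and the BMI are infeasible for every $N$.

*Remark 2:* For $H=0$, system (4) is the plant itself. With Lemma 2(b) below, Theorem 2 then shows that (10) is asymptotically necessary and sufficient for exponential stability together with strict dissipativity. This extends the converse of [5] to incommensurate delays, $\mathcal L^2$ kernels, all supply rates (2) and general bases.

*Theorem 3:* Let $\mathcal F_i^N$ be the polynomials of degree at most $N$. In (a) and (b), let the entries of $\widetilde A,\widetilde C$ belong to $\mathcal H^\sigma(\mathcal I_i)$ for each $i$, where $0<\sigma\le1$.

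(a) If the plant has margin $\epsilon$, the LMI is feasible for $N\ge c\,\epsilon^{-1/\sigma}$, where $c$ depends only on $\sigma$, the plant and the supply rate.

(b) If an admissible estimator has gain $\gamma$, then $\gamma_N^2\le\gamma^2+O(N^{-\sigma})$.

(c) For every $\sigma\in[0,1]$ and every positive sequence $a_N\to0$, there is a plant with $\mathcal H^\sigma$ kernels such that $\gamma_*=1$ is attained and $\gamma_N-\gamma_*\neq O(a_NN^{-\sigma})$.

Finally, we allow delayed and noisy measurements.

*Corollary 1:* In (1), replace the measurement by $y=\mathsf Hx_t+D_yw$, with $\mathsf H$ a delay operator. Adjoin the filter
$$\dot x_f=-x_f+y+b_f, \tag{15}$$
where $b_f$ is a known input. Take $x_f$ as the measurement and $z^\circ=z-ED_y^+y$ as the regulated output, where $D_y^+$ is the pseudoinverse. The augmented plant has the form (1) and the same optimal gain $\gamma_*$ as the original one. Hence, for dense bases, its LMIs converge to that optimum.

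## IV. Analytical Examples

Both examples rest on the following obstruction. Let $\mathbf e_1$ be the first coordinate vector.

*Lemma 1:* Let $\lambda>0$, and let $\vartheta$ have $v_i=s_i\mathbf e_1$ and $\phi=\varphi\mathbf e_1$, where $s_0=1$ and $\varphi\in\mathcal L^2$. Suppose $H\mathbf e_1=0$, $(\mathbf A\vartheta,\mathbf M\vartheta)=\lambda\eta$, and
$$s_{i-1}^2-s_i^2\ge2\lambda\|\Pi\phi\|_i^2,\qquad \|\varphi\|_i^2\le h_is_{i-1}^2\qquad(1\le i\le\nu). \tag{16}$$
If the LMI is feasible, then $\mathsf s(\mathbf C\vartheta,w)>0$.

*Proof:* By (9), (16) and (10a),
$$\Psi(\vartheta)+\mathsf s(\mathbf C\vartheta,w)\ge2\lambda\langle\eta,(P+(0\oplus\mathbf Q))\eta\rangle>0 .$$
On the other hand, $\Psi(\vartheta)<0$ by (11). ■

### A. Density in $\mathcal H^1$ Is Necessary

Suppose a bounded functional $\Lambda\ne0$ on $\mathcal H^1(\mathcal I_m)$ annihilates every $\mathcal F_m^N$. There is $\lambda>0$ with $\Lambda(\mathrm e^{\lambda\tau})\neq0$, since otherwise $\Lambda$ would annihilate all polynomials by analyticity in $\lambda$. Choose the sign of $\Lambda$ so that $\Lambda(\mathrm e^{\lambda\tau})<0$. The map $f\mapsto(f'+\lambda f,f(-r_m))$ is an isomorphism onto $\mathcal L^2\times\mathbb R$, so
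$$\Lambda f=\int_{\mathcal I_m}(f'+\lambda f)k+af(-r_m)\quad\text{for some }(k,a)\ne0 .$$

For a small $\beta>0$, define $\vartheta$ with $w=0$ as follows.

- For $i<m$: $s_i=\mathrm e^{-\lambda r_i}$, and $\varphi=\mathrm e^{\lambda\tau}$ on $\mathcal I_i$.
- For $i=m$: $s_m=\mathrm e^{-\lambda r_m}+\beta a$, and $\varphi=\mathrm e^{\lambda\tau}+\beta k$ on $\mathcal I_m$.
- For $i>m$: $s_i=s_m\mathrm e^{-\lambda(r_i-r_m)}$, and $\varphi=s_m\mathrm e^{\lambda(\tau+r_m)}$ on $\mathcal I_i$.

Since $\Lambda$ annihilates $\mathcal F_m^N$, (8) gives $\mathbf M\vartheta=\lambda\Pi\phi$ for every $N$. Conditions (16) hold for $i\ne m$ by direct integration. For $i=m$, the second is strict at $\beta=0$, and
$$s_{m-1}^2-s_m^2-2\lambda\|\varphi\|_m^2=-2\beta\Lambda(\mathrm e^{\lambda\tau})+O(\beta^2)>0 .$$
So (16) holds for a small $\beta$ independent of $N$.

Let $a_0=as_m+\int_{\mathcal I_m}k\varphi$, and consider
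$$\dot x_1=\lambda x_1+b_1,\qquad \dot x_2=ax_1(t-r_m)+\int_{\mathcal I_m}k(\tau)x_1(t+\tau)\,d\tau-a_0x_1+b_2,$$
with $y=x_2$, $z=0$ and $\mathsf s=|w|^2$. Then $\mathbf A\vartheta=\lambda v_0$ and $\mathsf s(\mathbf C\vartheta,w)=0$. By Lemma 1 and Theorem 1(b), neither the LMI nor the BMI is ever feasible.

For trajectories from rest, however,
$$x_1(t+\tau)=\mathrm e^{\lambda\tau}x_1(t)-\int_\tau^0\mathrm e^{\lambda(\tau-u)}b_1(t+u)\,du .$$
Therefore $\dot x_2=-\beta(a^2+\|k\|_m^2)x_1+\tilde b$ with $\|\tilde b\|_T\le c\|b\|_T$. Together with the equation for $x_1$, this is an observable ordinary differential equation. A stabilizing output injection gives $\|x\|_T\le c(\|y\|_T+\|b\|_T)$, so (ii) holds. Statement (i) follows from the first part of Theorem 2 with polynomial bases. This proves the last assertion of Theorem 2.

*Remark 3:* Completeness in $\mathcal L^2$ is not enough. The periodic Fourier basis of $\mathcal I_i$ is annihilated by $f\mapsto f(-r_{i-1})-f(-r_i)$.

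### B. The Rate Is Sharp

Let $\nu=r=1$ and $k\in\mathcal L^2(-1,0)$, and consider
$$\begin{gathered}\dot x_1=-x_1+w+b_1,\qquad \dot x_2=-x_2-2x_1+w+b_2,\qquad y=x_2,\\ z=w+\int_{-1}^0k(\tau)\big[x_1(t+\tau)-\mathrm e^\tau x_1(t)\big]d\tau .\end{gathered}$$
Put $\mathsf k(s)=\int_{-1}^0k(\tau)\mathrm e^{s\tau}d\tau$. The transfer function
$$G(s)=(s+1)\frac{\mathsf k(s)-\mathsf k(1)}{s-1}$$
is bounded and analytic in the right half-plane. The estimator $\hat x=0$, $\hat z=Gy$ gives $z-\hat z=w$ when $b=0$. As the plant is stable, this estimator is admissible and has gain $1$.

Let $k_N$ be the component of $k$ orthogonal to the polynomials of degree at most $N$. Apply Lemma 1 with
$$\lambda=1,\qquad s_1=\mathrm e^{-1},\qquad w=2,\qquad \varphi=\mathrm e^\tau+\frac{k_N}{3\|k_N\|},$$
omitting the last term if $k_N=0$. That term changes neither $\Pi\phi$ nor $\mathbf M\vartheta$. Also $\|\mathrm e^\tau\|<2/3$, so $\|\varphi\|<1$, and all hypotheses hold. Since $\mathbf C\vartheta=2+\|k_N\|/3$, we obtain
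$$\gamma_N\ge1+\|k_N\|/6 .$$
Because $\gamma_N\to\gamma_*\le1$, it follows that $\gamma_*=1$.

The span of $\cos(\pi m\tau)$, $0\le m\le N+1$, contains a unit vector orthogonal to all polynomials of degree at most $N$. Its $\mathcal H^\sigma$ norm is $O(N^\sigma)$. Thus $k\mapsto k_N$ has norm at least $N^{-\sigma}/c$ from $\mathcal H^\sigma$ to $\mathcal L^2$. The uniform boundedness principle supplies $k\in\mathcal H^\sigma$ with $\|k_N\|\ne O(a_NN^{-\sigma})$. This proves Theorem 3(c).

## V. Conclusion and Remarks

The design problem of [1] has a convex solution that is asymptotically exact among all admissible estimators, and $\mathcal H^1$-density is precisely the requirement on the basis.

Theorem 3(b) gives a rate of convergence to $\gamma_*$ itself only when the optimum is attained. We do not determine the rate otherwise, or the sharp rate for kernels smoother than $\mathcal H^1$. Delayed disturbances, which [8] allows, are not treated.

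## APPENDIX

The letter $c$ denotes positive constants that may change from line to line and never depend on $T$ or on the trajectory. Dependence on the supply rate is only through a bound on its coefficients. We repeatedly use $\|\mathsf Ax_t\|_T\le c\|x\|_T$ for signals that vanish at negative times.

*Lemma 2:*

(a) If an admissible estimator satisfies (6), the plant has margin $\alpha/c$, where $c$ depends on the plant, the supply rate and $\kappa$.

(b) Suppose (1) is exponentially stable and, for some $\alpha>0$, $\int_0^T\mathsf s(z,w)\,dt\ge\alpha\|w\|_T^2$ from rest when $b=0$. Then it has a positive margin, even with $H=0$.

(c) If an admissible estimator has gain $\gamma_0$, and $\gamma^2=\gamma_0^2+\beta$ with $0<\beta\le1$, then the plant has margin $\beta/c$ for $\mathsf s_\gamma$, with $c$ independent of $\beta$.

*Proof:* (a) Put $U=\|y\|_T+\|b\|_T$. By (5), $\|\hat z\|_T\le cU$ and $\|x\|_T+\|z\|_T\le c(\|w\|_T+U)$. Hence
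$$\int_0^T\mathsf s(z,w)\,dt\ge\alpha\|w\|_T^2-\alpha^{-1}U^2-cU(\|w\|_T+U)\ge\tfrac\alpha2\|w\|_T^2-c\alpha^{-1}U^2 .$$
Together with the bound on $\|x\|_T$, this gives (7).

(b) The zero estimator is admissible. By superposition,
$$\int_0^T\mathsf s(z,w)\,dt\ge\alpha\|w\|_T^2-c\|b\|_T(\|w\|_T+\|b\|_T),$$
so it is dissipative, and (a) applies.

(c) Young's inequality gives $\gamma^2\|w\|_T^2-\|z-\hat z\|_T^2\ge\frac\beta2\|w\|_T^2-c\beta^{-1}\|b\|_T^2$. Apply (a). ■

*Lemma 3 (Willems [10]):* Let $\dot\eta=A\eta+Bu$ be finite-dimensional and controllable. Let $\Sigma$ be a quadratic form with $\int_0^T\Sigma(\eta,u)\,dt\ge0$ for all $T$ and all trajectories with $\eta(0)=0$. Then some $\widetilde P\succeq0$ satisfies $2\langle\eta,\widetilde P(A\eta+Bu)\rangle\le\Sigma(\eta,u)$ for all $(\eta,u)$.

*Proof:* On the vector space of compactly supported trajectories on $(-\infty,0]$, the form $\int\Sigma$ is nonnegative. Its infimum over trajectories with a given endpoint is therefore a nonnegative quadratic form $\langle\eta,\widetilde P\eta\rangle$ of that endpoint. Prolonging a trajectory shows that the increase of this form is at most the integral of $\Sigma$ over the added interval. Use a constant input on that interval and let its length tend to zero. ■

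### A. Proof of Theorem 1

(a) On $\mathbb R^n\times\mathcal L^2$, define $\mathcal P(v,\phi)=P(v,\Pi\phi)+(0,W\phi)$. Since $W\succeq Q_i$ on $\mathcal I_i$, and $\Pi$ commutes with multiplication by matrices constant on each $\mathcal I_i$,
$$\langle(v,\phi),\mathcal P(v,\phi)\rangle\ge\langle\eta,(P+(0\oplus\mathbf Q))\eta\rangle+\sum_i\int_{\mathcal I_i}|\phi-\Pi\phi|_{Q_i}^2,$$
where $\eta=(v,\Pi\phi)$. So $\mathcal P$ is coercive, and
$$\mathcal P(L_0,\ell)=-\tfrac\rho2(H^\top,0) \tag{17}$$
has a unique solution. The second component of (17) forces the columns of $W\ell$ into $\mathcal F$. Thus (17) is equivalent to (12).

Define
$$(\mathcal T\chi)(\tau)=\chi(\tau)+\int_\tau^0\ell(\tau-u)H\chi(u)\,du .$$
As the identity plus a Volterra operator with bounded kernel, $\mathcal T$ is boundedly invertible on $\mathcal L^2$. Put $\phi(t)=\mathcal Te_t$. By Fubini's theorem and (13), system (4) reads
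$$\dot e=\mathsf A\phi(t)+L_0He+Dw,\qquad \zeta=\mathsf C\phi(t)+Ew .$$

First suppose that the initial function lies in $\mathcal H^1$. Then $\phi(t)\in\mathcal H^1$, $\phi(t,0)=e(t)$, and $\partial_t\phi=\mathcal T\dot e_t$ in $\mathcal L^2$. Writing the integral term of $\phi$ as $\int_\tau^0\ell(u)He(t+\tau-u)\,du$ and differentiating in $\tau$ gives
$$\partial_t\phi=\partial_\tau\phi+\ell He(t).$$
Let $\mathsf v(e_t)=\langle(e,\phi),\mathcal P(e,\phi)\rangle$, which is comparable to $|e(t)|^2+\|e_t\|^2$. Let $\vartheta$ have $v_i=\phi(t,-r_i)$. Integration by parts yields $\Pi\partial_\tau\phi=\mathbf M\vartheta$ and
$$2\int_{\mathcal I_i}\phi^\top W\partial_\tau\phi=|v_{i-1}|^2_{Q_i+h_iR_i}-|v_i|_{Q_i}^2-\int_{\mathcal I_i}|\phi|_{R_i}^2 .$$
Using (17) and (11), we find that, almost everywhere,
$$\dot{\mathsf v}-\mathsf s(\zeta,w)=\Psi(\vartheta)-\rho|He|^2\le-\alpha|\vartheta|^2 .$$
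This proves (14). If $w=0$, then $\mathsf s\le0$ and so $\dot{\mathsf v}\le-\mathsf v/c$, which gives exponential stability. Both conclusions extend to continuous initial functions by density and continuous dependence.

(b) Take a solution of the BMI, and let $\mathcal N(\vartheta)=\sum_{i=0}^\nu|Hv_i|^2+\|H\phi\|^2$. The forms $\Psi$ and $\Psi_{\mathsf L,\mathsf K}$ agree where $\mathcal N=0$. By Finsler's lemma, $\Psi-\lambda\mathcal N\prec0$ for some $\lambda>0$. Make the replacements
$$R_i\leftarrow R_i+\lambda H^\top H,\qquad Q_i\leftarrow Q_i+\lambda(\nu+1-i+r-r_i)H^\top H .$$
They preserve (10a) and change $\Psi$ into $\Psi-\lambda\mathcal N+\lambda(1+\nu+r)|Hv_0|^2$. Hence (10b) holds with $\rho=\lambda(1+\nu+r)$.

(c) Extend $P$ by zero on the orthogonal complement of the old $\mathcal F$ in the new one. The form (9) on $\mathcal L^2$ is unchanged, so (11) gives (10b). The complement is invariant under $\mathbf Q$, which is positive there, so (10a) persists. ■

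### B. Conservatism Analysis

In this subsection, $c$ depends only on the plant and the supply rate, and not on the KSD. For $k\in\mathcal L^2(\mathcal I_i)$, put
$$(\mathcal R_\omega k)(\tau)=\int_{-r_i}^\tau\mathrm e^{-\mathrm j\omega(\tau-u)}k(u)\,du .$$
Let $\operatorname{dist}_i$ denote the $\mathcal H^1(\mathcal I_i)$ distance to the complexification of $\mathcal F_i$.

*Definition 3:* The KSD has *accuracy* $\theta\in(0,1]$ if there is $\Omega\ge1/\theta$ with the following property. For each $i$ and each entry $k$ of $\widetilde A,\widetilde C$ on $\mathcal I_i$, some $\bar k\in\mathcal F_i$ satisfies
$$\|k-\bar k\|_i\le\theta,\qquad\|\bar k'\|_i\le\theta\Omega, \tag{18}$$
$$\operatorname{dist}_i(\mathrm e^{-\mathrm j\omega\tau})+\operatorname{dist}_i(\mathcal R_\omega\bar k)\le\Omega^{-4}\qquad(|\omega|\le\Omega). \tag{19}$$

*Proposition 1:* There is $c_*\ge1$, depending only on the plant and the supply rate, such that margin $\epsilon$ and accuracy $\theta\le\epsilon/c_*$ imply feasibility of the LMI. The matrices $Q_i,R_i$ can be taken to be multiples of the identity.

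The proof uses the *relaxed system*
$$\dot v_0=\mathbf A\vartheta+b,\qquad \dot\xi=\mathbf M\vartheta,\qquad \xi=\Pi\phi . \tag{20}$$
Its state is $\eta=(v_0,\xi)$. Its inputs are $v_1,\dots,v_\nu$, $\phi-\xi\in\mathcal G\ominus\mathcal F$, $w$ and $b$.

Take any trajectory of (20) on $[0,T]$ with $\eta(0)=0$ and square-integrable inputs. Set $x=v_0$, extended by zero to negative times. Its deviations from a true delay line are
$$\delta_i(t)=v_i(t)-x(t-r_i),\qquad \psi(t)=\phi(t)-x_t,\qquad p=\xi(T)-\Pi x_T .$$
Note that $\delta_0=0$. Put
$$\Delta^2=\sum_{i=1}^\nu\|\delta_i\|_T^2+\|p\|^2,\qquad X^2=\|x\|_T^2+\|\dot x\|_T^2 .$$

*Lemma 4:* Suppose the KSD has accuracy $\theta$. For each kernel entry $k$ on $\mathcal I_i$,
$$\Big\|\int_{\mathcal I_i}k\psi\Big\|_T\le c(\Delta+\theta\|\psi\|_T). \tag{21}$$
For $1\le m\le\nu$,
$$\|v_m\|_T^2-\|x\|_T^2+\sum_{i\le m}\|\xi(T)\|_i^2\ge\|\delta_m\|_T^2+\sum_{i\le m}\|p\|_i^2-cX\big(\theta\Delta+\theta^2\|\psi\|_T+\theta^2X\big). \tag{22}$$

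*Proof:* For scalar $f\in\mathcal F_i$, equations (8) and (20) give a formula for $\frac d{dt}\int_{\mathcal I_i}f\phi$. The true history $x_t$ obeys the same formula with $x(t-r_i)$ in place of $v_i$. Subtraction yields
$$\frac d{dt}\int_{\mathcal I_i}f\psi=f(-r_{i-1})\delta_{i-1}-f(-r_i)\delta_i-\int_{\mathcal I_i}f'\psi .$$
Here $\int_{\mathcal I_i}f\psi$ equals $0$ at time $0$ and $\int_{\mathcal I_i}fp$ at time $T$.

Extend $\psi$ and $\delta_i$ by zero outside $[0,T]$. In this proof, hats denote unitary Fourier transforms in time, and $p_\omega=(2\pi)^{-1/2}\mathrm e^{-\mathrm j\omega T}p$. The last identity shows that
$$\mathcal D_{i,\omega}(f):=\int_{\mathcal I_i}\big[(f'+\mathrm j\omega f)\hat\psi+fp_\omega\big]-f(-r_{i-1})\hat\delta_{i-1}+f(-r_i)\hat\delta_i$$
vanishes on the complexification of $\mathcal F_i$, for every $\omega$. Consequently, for any $f\in\mathcal H^1(\mathcal I_i;\mathbb C)$ and $|\omega|\le\Omega$,
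$$|\mathcal D_{i,\omega}(f)|\le c\,\Omega\operatorname{dist}_i(f)\Big(\|\hat\psi(\omega)\|+\|p\|+\sum_m|\hat\delta_m(\omega)|\Big).$$
For either family $f_\omega=\mathrm e^{-\mathrm j\omega\tau}$ or $f_\omega=\mathcal R_\omega\bar k$, condition (19) and Plancherel's theorem give
$$\|\mathcal D_{i,\omega}(f_\omega)\|_{\mathcal L^2(-\Omega,\Omega)}\le c\,\Omega^{-5/2}(\|\psi\|_T+\Delta)\le c\,\theta^2(\|\psi\|_T+\Delta). \tag{23}$$

*Proof of (21).* The part $k-\bar k$ contributes at most $\theta\|\psi\|_T$. We estimate $\int_{\mathcal I_i}\bar k\hat\psi$ in two frequency ranges, noting that $\|\bar k\|_i\le c$.

For $|\omega|\le\Omega$, take $f=\mathcal R_\omega\bar k$. Then $f'+\mathrm j\omega f=\bar k$, $f(-r_i)=0$ and $|f(-r_{i-1})|\le c$. Thus
$$\Big|\int_{\mathcal I_i}\bar k\hat\psi\Big|\le|\mathcal D_{i,\omega}(f)|+\|\mathcal R_\omega\bar k\|_i\|p\|+c|\hat\delta_{i-1}| .$$
By Plancherel's theorem, $\int_{\mathbb R}\|\mathcal R_\omega\bar k\|_i^2\,d\omega\le2\pi h_i\|\bar k\|_i^2$. With (23), this gives the required bound on the first range.

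For $|\omega|>\Omega$, use $\mathcal D_{i,\omega}(\bar k)=0$. By (18), $\sup|\bar k|\le c\,\Omega$, and therefore
$$\Big|\int_{\mathcal I_i}\bar k\hat\psi\Big|\le\theta\|\hat\psi\|+c|\omega|^{-1}\|p\|+c(|\hat\delta_{i-1}|+|\hat\delta_i|).$$
Taking $\mathcal L^2$ norms in $\omega$ proves (21).

*Proof of (22).* Define
$$B(\chi)=\int_0^T\chi(t-r_m)^\top\delta_m(t)\,dt+\int_{-r_m}^0\chi(T+\tau)^\top p(\tau)\,d\tau .$$
Expand $v_m=x(\cdot-r_m)+\delta_m$ and $\xi(T)=\Pi x_T+p$, and use
$$\|x\|_T^2=\|x(\cdot-r_m)\|_T^2+\sum_{i\le m}\|x_T\|_i^2 .$$
The left side of (22) then equals
$$\|\delta_m\|_T^2+\sum_{i\le m}\|p\|_i^2+2B(x)-\sum_{i\le m}\|x_T-\Pi x_T\|_i^2 . \tag{24}$$

Reflect $x$ evenly about $T$. This gives a function in $\mathcal H^1(\mathbb R)$ of norm $\sqrt2X$, whose transform we call $g$. Split this function as $x^{\rm lo}+x^{\rm hi}$, where
$$x^{\rm lo}(t)=(2\pi)^{-1/2}\int_{-\Omega}^\Omega\overline{g(\omega)}\,\mathrm e^{-\mathrm j\omega t}d\omega,\qquad\|x^{\rm hi}\|_{\mathcal L^2(\mathbb R)}\le\sqrt2\,\theta X .$$
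Then $|B(x^{\rm hi})|\le c\theta X\Delta$. Since $\int|g|\le cX$, condition (19) also gives $\|x_T-\Pi x_T\|\le c\theta X$. Finally, the boundary terms telescope and $\delta_0=0$, so
$$B(x^{\rm lo})=\int_{-\Omega}^\Omega g^*\Big[\mathrm e^{\mathrm j\omega r_m}\hat\delta_m+\int_{-r_m}^0\mathrm e^{-\mathrm j\omega\tau}p_\omega\,d\tau\Big]d\omega=\int_{-\Omega}^\Omega g^*\sum_{i\le m}\mathcal D_{i,\omega}(\mathrm e^{-\mathrm j\omega\tau})\,d\omega .$$
By (23), $|B(x^{\rm lo})|\le c\theta^2X(\|\psi\|_T+\Delta)$. Substituting these estimates into (24) proves (22). ■

*Proof of Proposition 1:* Put $\rho=3/\epsilon$. Along a trajectory of (20) as above, define
$$\begin{aligned}\mathcal J_1&=\int_0^T\mathsf s(\mathbf C\vartheta,w)\,dt+\rho\big(\|Hx\|_T^2+\|b\|_T^2\big),\\ \mathcal J_2&=\sum_{i=1}^\nu(\nu+1-i)\big(\|v_i\|_T^2-\|v_{i-1}\|_T^2+\|\xi(T)\|_i^2\big),\\ \mathcal J_3&=\|\phi\|_T^2-\sum_{i=1}^\nu h_i\|v_{i-1}\|_T^2 .\end{aligned}$$

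*Step 1: lower bounds.* The function $x$ is a trajectory of (1) from rest, with disturbance $w$ and known input
$$b^\sharp=b+\sum_iA_i\delta_i+\int_{-r}^0\widetilde A\psi .$$
Let $z$ be its regulated output. Put $\Theta=\Delta+\theta\|\psi\|_T$ and $Y^2=\|x\|_T^2+\|w\|_T^2$. By (21),
$$\|b^\sharp-b\|_T+\|\mathbf C\vartheta-z\|_T\le c\Theta .$$
Also $\|z\|_T\le cY$. Applying (7) to this trajectory gives
$$\mathcal J_1\ge\epsilon Y^2+\epsilon^{-1}\|b\|_T^2-c\epsilon^{-1}\Theta^2-c\Theta(Y+\Theta)\ge\tfrac\epsilon2Y^2+\epsilon^{-1}\|b\|_T^2-c\epsilon^{-1}\Theta^2 .$$
The state equation gives $X\le c(Y+\|b\|_T+\Theta)$. Next, $\mathcal J_2$ is the sum over $m$ of the left sides of (22). Finally, $\|\phi\|_T^2\ge\frac12\|\psi\|_T^2-r\|x\|_T^2$. By Young's inequality, there is thus $c_1\ge1$, depending only on the plant and the supply rate, such that
$$\begin{aligned}\mathcal J_1&\ge\frac\epsilon{c_1}\big(X^2+\|w\|_T^2\big)-\frac{c_1}\epsilon\big(\Delta^2+\theta^2\|\psi\|_T^2\big),\\ \mathcal J_2&\ge\tfrac12\Delta^2-c_1\theta^2\big(X^2+\|\psi\|_T^2\big),\\ \mathcal J_3&\ge\tfrac12\|\psi\|_T^2-c_1\big(X^2+\Delta^2\big).\end{aligned}$$

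*Step 2: the multipliers.* Take $q=6c_1/\epsilon$, $\mu=\epsilon/(4c_1^2)$ and $c_*=8c_1^2$. In the resulting lower bound for $\mathcal J_1+q\mathcal J_2+\mu\mathcal J_3$, the coefficients of $X^2$, $\Delta^2$ and $\|\psi\|_T^2$ are at least
$$\frac{3\epsilon}{4c_1}-\frac{6c_1^2\theta^2}\epsilon,\qquad\frac{2c_1}\epsilon-\frac\epsilon{4c_1},\qquad\frac\epsilon{8c_1^2}-\frac{7c_1^2\theta^2}\epsilon .$$
All three are positive when $\theta\le\epsilon/c_*$. Hence there is $\alpha>0$, independent of $T$ and of the trajectory, with
$$\mathcal J_1+q\mathcal J_2+\mu\mathcal J_3\ge\alpha\int_0^T|\vartheta|^2dt . \tag{25}$$

*Step 3: controllability of (20).* We use the Hautus test. Suppose a complex pair $(a,f)$ and $\lambda\in\mathbb C$ satisfy
$$a^\top(\mathbf A\vartheta+b)+\int f^\top\mathbf M\vartheta=\lambda\Big(a^\top v_0+\int f^\top\phi\Big)$$
for all $\vartheta,b$. Varying $b$ gives $a=0$. Varying $\phi\in\mathcal G$ gives $f_i'=-\lambda f_i$. Varying $v_1,\dots,v_\nu$ gives $f_\nu(-r_\nu)=0$ and $f_i(-r_i)=f_{i+1}(-r_i)$ for $i<\nu$. Hence $f=0$.

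*Step 4: the matrix $P$.* Set $Q_i=q(\nu+1-i)I$ and $R_i=\mu I$. The terminal term in $q\mathcal J_2$ equals $\int_0^T2\langle\xi,\mathbf Q\mathbf M\vartheta\rangle\,dt$. So Lemma 3 applies to (25) and yields $\widetilde P\succeq0$. With $b=0$, its conclusion is exactly
$$\Psi(\vartheta)-\rho|Hv_0|^2\le-\alpha|\vartheta|^2\qquad\text{for }P=\widetilde P-(0\oplus\mathbf Q).$$
Adding a small positive multiple of the identity to $P$ gives (10). ■

### C. Proof of Theorem 2

Lemma 2(a) gives (i)⇒(ii). Theorem 1 gives (iii)⇒(i) and (iv)⇒(iii).

*(ii)⇒(iii).* Fix $\theta=\epsilon/c_*$. By density, choose all approximants $\bar k$ at one level $N_0$ so that $\|k-\bar k\|_i\le\theta$. Then choose $\Omega\ge1/\theta$ so that (18) holds. The left side of (19) is continuous in $\omega$ and decreases to zero as $N\to\infty$. By Dini's theorem, the convergence is uniform on $[-\Omega,\Omega]$. Thus the KSD has accuracy $\theta$ for large $N$, and Proposition 1 applies.

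*(iii)⇒(iv).* Take the estimator of Theorem 1(a). Add an input $b$ to (4), and regard the result as a plant with measurement matrix zero. By Lemma 2(b), it has some margin $\epsilon$.

Replace $\widetilde L,\widetilde K$ by kernels with entries in the $\mathcal F_i^{N_0}$, at $\mathcal L^2$ distance at most $\beta\le1$. A trajectory $e$ of the modified plant is a trajectory of the unmodified one whose input $b$ and output $\zeta$ differ by at most $c\beta\|e\|_T$. By (7), the modified plant has margin $\epsilon/2$ once $\beta$ is small, which density permits.

Apply (ii)⇒(iii) to the modified plant. Its LMI is feasible for all large $N$. For $N\ge N_0$, that LMI is the BMI of the original plant with the modified gains, which have no pointwise delayed terms.

*The limit.* By Theorem 1, $\gamma_N$ is nonincreasing and $\gamma_N\ge\gamma_*$. If $\gamma>\gamma_*$, Lemma 2(c) gives a positive margin for $\mathsf s_\gamma$, so $\gamma_N\le\gamma$ for large $N$. The last assertion of the theorem was proved in Section IV-A. ■

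### D. Proof of Theorem 3

Let $M=\lfloor(N-1)/2\rfloor$ and $\Omega=M/(8r)$, with $N$ large. For $k\in\mathcal H^\sigma(\mathcal I_i)$, extension and mollification at scale $1/N$ give $k_0$ with
$$\|k-k_0\|_i\le cN^{-\sigma},\qquad\|k_0\|_{\mathcal H^1}\le cN^{1-\sigma}.$$
Let $\bar k$ be the $\mathcal H^1$-orthogonal projection of $k_0$ onto the polynomials of degree at most $M$. The standard estimate $\|k_0-\bar k\|_i\le cM^{-1}\|k_0\|_{\mathcal H^1}$ [12] gives (18) and $\Omega\ge1/\theta$ with $\theta=cN^{-\sigma}$.

Let $t_\omega(u)$ be the Taylor polynomial of degree $M$ of $\mathrm e^{-\mathrm j\omega u}$ at $u=0$. For $|u|\le r$ and $|\omega|\le\Omega$, its error and the derivative of its error are at most
$$(1+\Omega)\frac{(\Omega r)^M}{M!}\le(1+\Omega)2^{-M}.$$
The polynomials $t_\omega(\tau)$ and $\int_{-r_i}^\tau t_\omega(\tau-u)\bar k(u)\,du$ have degree at most $N$. They approximate the two functions in (19) within $c\,\Omega2^{-M}$ in $\mathcal H^1$. So (19) holds for all $N$ above a threshold that depends only on the plant.

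The KSD therefore has accuracy $cN^{-\sigma}$, and Proposition 1 gives (a). Combining (a) with Lemma 2(c) gives (b). Part (c) was proved in Section IV-B. ■

### E. Proof of Corollary 1

An admissible estimator for the augmented plant yields one for the original plant with the same gain. Indeed, run (15) with $b_f=0$, note that $\|x_f\|_T\le\|y\|_T$, and add $ED_y^+y$ to the estimate of $z^\circ$.

Conversely, let $\gamma$ exceed the optimal gain of the original plant. Subtracting $ED_y^+y$ from an estimate of $z$ gives an estimate of $z^\circ$ with the same error. The proof of Lemma 2 does not use the form of $y$. Hence, for some $\epsilon\in(0,\min\{1,\gamma^2\}]$,
$$\gamma^2\|w\|_T^2-\|z^\circ\|_T^2+\epsilon^{-1}\big(\|y\|_T^2+\|b\|_T^2\big)\ge\epsilon\big(\|x\|_T^2+\|w\|_T^2\big). \tag{26}$$
Write $z^\circ=\mathsf C^\circ x_t+E^\circ w$, where $E^\circ=E(I-D_y^+D_y)$. In (26), take $b=0$ and a constant $w\in\ker D_y$, divide by $T$, and let $T\to0$. This gives $\|E^\circ\|^2\le\gamma^2-\epsilon$.

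For a signal $g$ and $a\ge1$, let $g^a$ solve $\dot g^a=a(g-g^a)$ with $g^a(0)=0$. Then
$$[g]^2:=\|g\|_T^2-\|g^a\|_T^2=\|g-g^a\|_T^2+|g^a(T)|^2/a$$
defines a seminorm. If $g\in\mathcal H^1$ and $g(0)=0$, then $\|g-g^a\|_T\le\|\dot g\|_T/a$, and so $[g]^2\le2\|g\|_T\|\dot g\|_T/a$. With constants independent of $a$, it follows that
$$[x]^2+[\mathsf C^\circ x_t]^2\le\frac ca\big(\|x\|_T^2+\|w\|_T^2+\|b\|_T^2\big),\qquad \gamma^2[w]^2-[z^\circ]^2\ge\tfrac\epsilon2[w]^2-c[\mathsf C^\circ x_t]^2 .$$
By linearity and time invariance, $(x^a,w^a,b^a)$ is a trajectory from rest with outputs $y^a$ and $(z^\circ)^a$. Apply (26) to it and add the last inequality. For $a$ sufficiently large, we obtain
$$\gamma^2\|w\|_T^2-\|z^\circ\|_T^2+c\big(\|y^a\|_T^2+\|b\|_T^2\big)\ge\tfrac\epsilon4\big(\|x\|_T^2+\|w\|_T^2\big).$$
By (15), $y^a=a(x_f-x_f^a)+x_f^a-b_f^a$, so $\|y^a\|_T\le3a\|x_f\|_T+\|b_f\|_T$. Since $x_f$ is the measurement of the augmented plant, that plant has a positive margin for $\mathsf s_\gamma$. By Theorems 1 and 2, it has an admissible estimator of gain $\gamma$. ■
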